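\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\Gst}{\mathcal G_{\mathrm{st}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\sM}{\mathsf M}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Diff}{\mathrm{Diff}}
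\newcommand{\de}{\mathrm d}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}

\title[Physical corner representations of General Relativity]{The physical corner representations of General Relativity and the quantization of area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, the unitary representations of the corner symmetry group of four-dimensional Palatini--Cartan--Holst gravity that satisfy the simplicity constraint are determined. The group consists of the smooth Lorentz gauge transformations and the diffeomorphisms of the corner, and no graph, vacuum or polarization is assumed. It is shown that, for every finite non-zero Barbero--Immirzi parameter, the constraint concentrates the Lorentz charges on finitely many points. Every physical representation is then a direct sum of representations induced from stabilizers of labelled punctures, and the area has a discrete spectrum, which is computed. Without the Holst term, non-trivial physical representations still exist and the same classification holds for time-like corners, whereas the area of space-like corners is not quantized.
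\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

When a Cauchy surface is cut along a closed surface $\Gamma$, the gauge transformations that do not vanish on $\Gamma$ acquire charges. The algebra of these charges, the corner algebra, should act on the quantum states of each half and control the way in which the halves are glued. The classical charges usually satisfy relations. A representation can describe the theory only if it respects them, in which case it is called physical.

For four-dimensional Palatini--Cartan (PC) gravity, the classical corner structure was studied by Canepa and Cattaneo \cite{CC24} and by Cattaneo, Fila-Robattino and Tecchiolli \cite{CFT26}. The Lorentz charges are the components of the two-form $E=\frac12e^2$, where $e$ is the coframe, and they satisfy the simplicity constraint $\Pf(E)=0$. Whether any non-trivial representation is compatible with the gravitational constraints is left open in \cite{CFT26}. There is reason for doubt, since the modules constructed in \cite{CCFL26} for non-abelian $BF$ theory do not survive the constraints of that theory.

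The same problem lies behind a basic question of quantum gravity, namely whether geometry is discrete. The discrete area spectrum of loop quantum gravity \cite{RS95,AL97} is computed in a Hilbert space built from graphs, and the uniqueness theorems for that space \cite{LOST06,Fle09} start from holonomies along curves and an invariant state. Continuum arguments for discreteness were given by Wieland in a Fock representation \cite{Wie17}, and by Freidel, Geiller and Pranzetti from the corner algebra and its simplicity constraints \cite{FGP20,FGP21}. Representations carried by punctures are discussed in \cite{FGW23}, but the existence of other, continuous ones is not excluded there. Unitary representations of the corner symmetries of metric gravity are understood in two spacetime dimensions, and families of them were recently constructed in three \cite{NV26}.

The difficulty is that a smooth gauge group has very many unitary representations, and no classification of them is known. They may depend on jets, or be continuous tensor products without any distinguished point \cite{VGG74}; see the introduction of \cite{JN15} for a survey. The results closest to ours are due to Janssens and Neeb \cite{JN15}, who obtain finitely many evaluation points for norm continuous irreducible representations and compact structure groups, and to Solecki \cite{Sol14}, who treats groups of measurable circle-valued maps. There the strong continuity property is a hypothesis. In the present work it is a consequence of the constraint.

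More precisely, we consider the group $C^\infty(\Gamma,SL(2,\mathbb C))\rtimes\Diff_0(\Gamma)$ and include in the action the Holst term with parameter $\gamma$. We call a smooth unitary representation physical if the Riemann sums of the constraint tend weakly to zero on a dense invariant domain, for every choice of regulators and after subtraction of arbitrary constants. For finite $\gamma\neq0$, we prove that the irreducible physical representations are classified by the following data (Theorem~\ref{thm:class}):
\begin{itemize}
\item[--] a finite set of punctures on $\Gamma$, up to diffeomorphism, each labelled by a principal series representation $(k,p)$ of the Lorentz group with
\[
(p-\gamma k)(p+k/\gamma)=-1;
\]
\item[--] an irreducible smooth unitary representation of the group of diffeomorphisms that preserve the labelled set.
\end{itemize}
In every physical representation, reducible or not, the area of a region $B$ exists and equals
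\[
\Ar(B)=8\pi G_N\hbar\sum_{\text{punctures in }B}\sqrt{|\gamma kp|}\,.
\]
Its spectrum is discrete (Theorem~\ref{thm:area}). Up to the constant $-1$, which is usually removed by a choice of ordering, the equation for the labels is the one of Engle, Livine, Pereira and Rovelli \cite{ELPR08}. They impose it on a triangulation, while here the punctures themselves are derived.

Without the Holst term we find physical representations with the labels of Barrett and Crane \cite{BC00}. This answers the question of \cite{CFT26} affirmatively for the tangential corner algebra. We classify the time-like representations and show that a finite non-zero area is never spread continuously over the corner (Theorem~\ref{thm:PC}).

Two limitations should be stated. We do not classify the space-like representations in the absence of the Holst term. Moreover, we do not construct operators for the two deformations transversal to $\Gamma$ that appear in \cite{CFT26}. Our results apply to the restriction of any such quantization to the group above.

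\subsection*{Structure of the paper}
Section~\ref{sec:bg} collects the facts about the Lorentz group that we use. In Section~\ref{sec:corner} we review the classical corner algebra, define its physical representations and construct examples.

Section~\ref{sec:flux} contains the main analytic step. The commutators of the constraint with the charges control the product of two commuting charge densities at nearby points. From this we deduce that the charges, which a priori are distributions of arbitrary order, can be integrated over all Borel regions.

In Section~\ref{sec:loc} we show that, for finite $\gamma$, a state invariant under the rotations in a region is also invariant under the boosts. Since the rotation group is compact, only finitely many points can then carry a charge, and the area spectrum follows. Section~\ref{sec:class} adds the diffeomorphisms, completes the classification and treats the theory without the Holst term. Standard results and three longer arguments are placed in the appendices.

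\section{Representation-theoretic background}\label{sec:bg}

All Hilbert spaces are separable, and all representations are unitary and strongly continuous. A vector is \emph{smooth} if its orbit map is smooth, and a representation is \emph{smooth} if such vectors are dense. The generators of a representation $\pi$ are defined by $\pi(\exp tX)=e^{-itJ(X)}$.

\subsection{The Lorentz group}
Let $G=SL(2,\mathbb C)$, regarded as a real Lie group, and let $K=SU(2)$. We fix a basis of the Lie algebra $\g$ made of rotations $T_a$ and boosts $Y_a$, $a=1,2,3$, with
\[
[T_a,T_b]=\epsilon_{abd}T_d,\qquad [T_a,Y_b]=\epsilon_{abd}Y_d,\qquad [Y_a,Y_b]=-\epsilon_{abd}T_d .
\]
Set $L_a=J(T_a)$, $N_a=J(Y_a)$, $Z_a=L_a+iN_a$ and $\bar Z_a=L_a-iN_a$. Then
\begin{equation}\label{eq:ZZ}
[Z_a,Z_b]=2i\epsilon_{abd}Z_d,\qquad [Z_a,\bar Z_b]=0 .
\end{equation}
The two Casimir operators are the real and imaginary parts of $S\coloneqq\sum_aZ_a^2$.

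The group $G$ is of type I. Its non-trivial irreducible representations are the principal series $(k,p)\sim(-k,-p)$, with $k\in\frac12\mathbb Z$ and $p\in\R$, and the complementary series $(k,p)=(0,is)$, with $0<s<1$ \cite[Chapter XVI]{Kna86}. With a suitable convention for the sign of $p$, the operator $S$ acts in $\rho=(k,p)$ by the scalar
\[
z(\rho)=(k+ip)^2-1 .
\]
In a general representation, $S$ denotes the normal operator that equals $z(\rho)$ on the component $\rho$ of the central decomposition, and $0$ on the invariant vectors.

The $K$-fixed vectors of an irreducible representation form a space of dimension at most one.

\begin{lemma}\label{lem:sph}
If an irreducible representation $\rho$ has a $K$-fixed unit vector $v$, then $z(\rho)$ is real and non-positive, and
\[
|1-\langle v,\rho(\exp tY_a)v\rangle|\le\tfrac12t^2|z(\rho)| .
\]
\end{lemma}
\begin{proof}
The vector $v$ is smooth and $L_av=0$. Since $L_a$ and $N_a$ commute, $z(\rho)=-\sum_a\|N_av\|^2$. Each $N_a$ is proportional to a commutator $[L_b,N_d]$, so $\langle v,N_av\rangle=0$. Taylor's formula gives the inequality.
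\end{proof}

\subsection{Convergence in measure}
\begin{definition}
A sequence of self-adjoint operators $A_n$ \emph{tends to zero in measure on} a vector $v$ if $\min(1,|A_n|)v\to0$. It is \emph{bounded in measure on} $v$ if its spectral measures in $v$ form a tight family. When $v$ is not mentioned, the property is meant for all vectors.
\end{definition}

The vectors on which $A_n$ tends to zero in measure form a closed subspace.

\section{The corner algebra of PC gravity}\label{sec:corner}

\subsection{Review of the classical structure}
Let $\Gamma$ be a closed connected oriented surface. We consider the PC action with the Holst term \cite{Hol96},
\[
S_M=\int_M\tfrac12e^2\,(1+\gamma^{-1}\star)F_\omega ,\qquad \gamma\in(\R\setminus\{0\})\cup\{\infty\},
\]
where $\star$ is the internal Hodge operator. The field equations do not depend on $\gamma$, and $\gamma=\infty$ is the case of \cite{CC24,CFT26}. We use units in which $8\pi G_N\hbar=1$.

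The internal transformations $c\in C^\infty(\Gamma,\g)$ have the corner charges
\[
J(c)=\int_\Gamma c\,(1+\gamma^{-1}\star)E,\qquad E=\tfrac12e^2 .
\]
Together with the charges of the vector fields tangent to $\Gamma$, they form the Lie algebra of sections of an Atiyah algebroid \cite{CC24}. Every principal $G$-bundle on $\Gamma$ is trivial, so this is the Lie algebra of
\[
\cA\coloneqq\cG\rtimes\Diff,\qquad \cG\coloneqq C^\infty(\Gamma,G),
\]
where $\Diff$ is the identity component of the diffeomorphism group of $\Gamma$. The group $\cG$ is connected, because $G$ is homotopy equivalent to a three-sphere.

The charges are not free, since $E=\frac12e^2$ implies $\Pf(E)=0$. To express this, write $Z_a(f)=J(fT_a)+iJ(fY_a)=\int_\Gamma fZ_a$. For $\gamma=\infty$, the imaginary part of $\sum_aZ_a^2$ is a multiple of $\Pf(E)$ and its real part is $-\det g^\Gamma$, where $g^\Gamma$ is the induced metric. The Holst term multiplies $Z_a$ by
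\[
\tau\coloneqq1-i/\gamma ,
\]
the sign being a choice of orientation. The simplicity constraint and the area element are therefore
\begin{equation}\label{eq:classical}
\Ima\Big(\tau^{-2}\sum_aZ_a^2\Big)=0,\qquad |\det g^\Gamma|^{1/2}=|\tau|^{-1}\Big|\sum_aZ_a^2\Big|^{1/2}.
\end{equation}
This is all that we need from the classical theory.

\subsection{Physical representations}
In a smooth representation of $\cA$ the $Z_a$ are operator-valued distributions, so their squares have to be regularized. We apply the constraint to the fluxes through small smoothed cells and sum over the cells. Diameters refer to an auxiliary Riemannian metric, whose choice plays no role.

\begin{definition}
A \emph{regulator} is a finite sum $F=\sum_if_i\otimes f_i$, where the $f_i\colon\Gamma\to[0,1]$ are smooth and have pairwise disjoint supports. Its \emph{mesh} is the largest diameter of these supports. A \emph{regularization} is a sequence of regulators whose mesh tends to zero. The regularized constraint is the symmetric operator
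\[
C[F]\coloneqq\sum_{i,a}\Ima\big(\tau^{-2}Z_a(f_i)^2\big).
\]
\end{definition}

There is no ordering ambiguity in this formula, as $L_a(f)$ and $N_a(f)$ commute.

\begin{definition}[Physical representation]\label{def:phys}
A representation $\pi$ of $\cA$ on $\cH$ is \emph{physical} if there is a dense $\cA$-invariant subspace $D$ of smooth vectors with the following property. For every regularization $(F_n)$ there are real numbers $s_n$ such that
\begin{equation}\label{eq:phys}
(C[F_n]-s_n)\,\xi\longrightarrow0\quad\text{weakly in }\cH,\qquad\text{for all }\xi\in D .
\end{equation}
\end{definition}

\begin{remark}\label{rem:def}
The counterterms $s_n$ may diverge, so normal ordering is allowed. The constraint is a density of weight two, and point splitting would also divide each term of $C[F]$ by the coordinate area of the support of $f_i$. This would be a stronger requirement, as one sees by rescaling the $f_i$. The representations in our classification satisfy it anyway, because on their domains $C[F]\xi$ vanishes exactly for small mesh.

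What does matter is that \eqref{eq:phys} holds for all regularizations, and that it is a statement about vectors in $\cH$. We make no claim about constraints imposed with one preferred regulator, or only on matrix elements between vectors of $D$.
\end{remark}

\subsection{Examples}
\begin{definition}
A non-trivial irreducible representation $\rho$ of $G$ is \emph{simple} if $z(\rho)\in\tau^2\R$. A \emph{configuration} $\bx$ is a finite subset of $\Gamma$, whose elements are called \emph{punctures}, with a simple representation $(\rho_x,V_x)$ for each puncture $x$.
\end{definition}

For finite $\gamma$ the number $\tau^2$ is not real, so no representation with $k=0$ is simple. Separating real and imaginary parts, we find that the simple representations are the $(k,p)$ with $k>0$, $p\in\R$ and
\begin{equation}\label{eq:labels}
(p-\gamma k)(p+k/\gamma)=-1,\qquad\text{in which case}\quad z(k,p)=-\tau^2\gamma kp .
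\end{equation}
There are at most two for each $k$. For $\gamma=\infty$, the simple representations are those with $k=0$ or $p=0$.

A configuration defines the irreducible representation
\[
\pi_\bx(g)=\bigotimes_{x\in\bx}\rho_x(g(x))\qquad\text{of $\cG$ on}\qquad V_\bx=\bigotimes_{x\in\bx}V_x .
\]
Its orbit $\mathcal O_\bx$ under $\Diff$ is the finite-dimensional manifold of all configurations with the same labels, counted with multiplicity. Its stabilizer $\Diff_\bx$ acts on $V_\bx$ by permuting factors with equal labels. This extends $\pi_\bx$ to $\cA_\bx\coloneqq\cG\rtimes\Diff_\bx$.

\begin{definition}
For a smooth representation $\sigma$ of $\Diff_\bx$, we denote by $U_{\bx,\sigma}$ the representation of $\cA$ induced from the representation $\pi_\bx\otimes\sigma$ of $\cA_\bx$. It acts on the square-integrable half-densities on $\mathcal O_\bx$ with values in the associated Hilbert bundle.
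\end{definition}

Representations of diffeomorphism groups of this kind go back to \cite{VGG75}.

\begin{proposition}\label{prop:exist}
For every $\gamma$, the representations $U_{\bx,\sigma}$ and their countable direct sums are physical.
\end{proposition}
\begin{proof}
Let $D$ consist of the compactly supported sections that are smooth as equivariant functions on $\cA$. It is invariant, and differentiation under the integral sign shows that it consists of smooth vectors. It is dense, because $\pi_\bx\otimes\sigma$ is smooth and the map $\Diff\to\mathcal O_\bx$ has smooth local sections, given by the flows of finitely many vector fields.

On the support of $\xi\in D$, distinct punctures stay at distance greater than some $\delta>0$. If $F$ has mesh at most $\delta$, each $f_i$ sees at most one puncture. Hence
\[
(C[F]\xi)(\by)=\sum_{y\in\by}F(y,y)\Ima\big(\tau^{-2}z(\rho_y)\big)\,\xi(\by)=0 .
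\]
For a direct sum we take the algebraic sum of the domains.
\end{proof}

\begin{example}
One may take for $\sigma$ the trivial representation, the character $\varphi\mapsto\prod_x|\det T_x\varphi|^{it}$ with $t\in\R$, or any representation of $\pi_0(\Diff_\bx)$, which is a quotient of a braid group of $\Gamma$.
\end{example}

\section{From the constraint to flux operators}\label{sec:flux}

Throughout this section $\gamma$ is arbitrary and $\pi$ is a physical representation with domain $D$.

\subsection{Consequences of the constraint}
For a finite sum $F=\sum_if_i\otimes h_i$ of products of smooth functions, we write $Z_aZ_b[F]=\sum_iZ_a(f_i)Z_b(h_i)$. For $u\in C^\infty(\Gamma)$, we set $\hat u(x,y)=u(x)-u(y)$.

\begin{lemma}\label{lem:ideal}
For all $u,v\in C^\infty(\Gamma)$, all regularizations $(F_n)$, all $\xi\in D$ and each fixed $a$,
\[
Z_aZ_a[\hat u\hat vF_n]\,\xi\longrightarrow0\quad\text{weakly.}
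\]
\end{lemma}
\begin{proof}
Consider the expressions $R[F]$, linear in $F$, for which $R[f\otimes h]$ is a fixed finite linear combination of operators $J(fc)J(hc')$ with $c,c'\in C^\infty(\Gamma,\g)$. Let $\mathcal N$ be the complex vector space of those $R$ for which $R[F_n]\xi\to0$ weakly for all regularizations and all $\xi\in D$. As $D$ is invariant, conjugation by $\pi(g)$, $g\in\cG$, preserves $\mathcal N$. Moreover $\pi(g)C\pi(g)^{-1}-C\in\mathcal N$, since the counterterms cancel.

Let $X\in\g$ be nilpotent. The conjugate of $R$ by $\pi(\exp tuX)$ is a polynomial in $t$ of degree at most four. Its derivative at $t=0$ is therefore a linear combination of the differences between four conjugates and $R$. It follows that $[J(uX),R]\in\mathcal N$ if $R\in\mathcal N$ or $R=C$. Nilpotent elements span $\g$, so the same is true with $Z_b(u)$ in place of $J(uX)$.

Put $S[F]=\sum_aZ_aZ_a[F]$. By \eqref{eq:ZZ}, $[Z_b(u),C]$ is a non-zero multiple of $[Z_b(u),S]$. Hence $\mathcal N$ contains
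\begin{equation}\label{eq:double}
R_b[F]\coloneqq\tfrac14\big[Z_b(v),[Z_b(u),S[F]]\big]=\sum_{a\neq b}Z_aZ_a[\hat u\hat vF],
\end{equation}
where the equality is computed in Appendix~\ref{app:comm}. The expression in the statement is $\frac12\sum_bR_b-R_a$.
\end{proof}

\begin{remark}\label{rem:ub}
If $R\in\mathcal N$ and $\xi\in D$, there are $\delta>0$ and $M$ such that $\|R[F]\xi\|\le M$ for all regulators of mesh at most $\delta$. Otherwise some regularization would produce an unbounded weakly convergent sequence.
\end{remark}

\subsection{Automatic continuity}
For fixed $a$, all the operators in Lemma~\ref{lem:ideal} commute. This allows us to treat $Z_a$ as a classical random distribution.

\begin{proposition}\label{prop:cont}
There is a finite Borel measure $m$ on $\Gamma$ such that $\pi(\exp f_nX)\to1$ strongly whenever $X\in\{T_a,Y_a\}$ and the real smooth functions $f_n$ tend to zero in $L^2(m)$.
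\end{proposition}
\begin{proof}
Fix $a$ and a unit vector $\xi\in D$. We apply the Bochner--Minlos theorem to the abelian group of the maps $\exp(fT_a+hY_a)$. It identifies the cyclic subspace of $\xi$ with $L^2(\mathbb P)$, for a probability measure $\mathbb P$ on the space of complex distributions $w$ on $\Gamma$. The vector $\xi$ becomes the function $1$, and $Z_a(f)$ becomes multiplication by $w(f)$.

Call a random distribution $\theta$ \emph{tame} if, for each $\varepsilon>0$, there are an event $A$ with $\mathbb P(A)>1-\varepsilon$ and a constant $M$ such that
\[
\|1_A\,\theta(f)\|_{L^2(\mathbb P)}\le M\|f\|_\infty\qquad\text{for all }f\in C^\infty(\Gamma).
\]
We prove that $w$ is tame.

\emph{Step 1: multiplication by random functions.} Finite sums of tame distributions are tame. If $\theta$ is tame and $q$ is a random smooth function, then $q\theta$ is tame. Indeed, expand $q=\sum_{j\geq1}\alpha_j\psi_j$ in eigenfunctions of the Laplacian, normalized by $\|\psi_j\|_\infty=1$. The series converges in $C^\infty(\Gamma)$ and the coefficients decrease rapidly. Thus the event $A'=\{|\alpha_j|\le rj^{-2}\text{ for all }j\}$ has probability close to one for large $r$, and
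\[
\|1_{A\cap A'}\,\theta(qf)\|_{L^2(\mathbb P)}\le\sum_jrj^{-2}M\|f\|_\infty .
\]

\emph{Step 2: functions $q$ for which $qw$ is tame.} Let $(u_j)$ be the finitely many coordinates of an embedding of $\Gamma$ in a Euclidean space. By Lemma~\ref{lem:ideal} and Remark~\ref{rem:ub}, the random variables $(w\otimes w)(\hat u_j\hat u_l\,f\otimes f)$ are bounded in $L^2(\mathbb P)$ when $0\le f\le1$ and the support of $f$ is small enough. The kernel $\hat u_j\hat u_l$ is symmetric, so we can polarize. A real function bounded by one and supported in a small ball is the difference of two non-negative smooth functions bounded by two and supported in a slightly larger ball. We obtain a countable base of balls $O$ such that
\[
\|(w\otimes w)(\hat u_j\hat u_l\,f\otimes h)\|_{L^2(\mathbb P)}\le M\|f\|_\infty\|h\|_\infty\qquad\text{for }f,h\in C_c^\infty(O).
\]
Let $\chi$ and $h$ range over a countable dense subset of $C^\infty_c(O)$. The last estimate says that $qw$ is tame for
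\begin{equation}\label{eq:q1}
q(x)=\chi(x)\;w\big((u_j-u_j(x))(u_l-u_l(x))h\big).
\end{equation}
Restricting to events on which the total variation is bounded, we see that $qw$ is also tame for
\begin{equation}\label{eq:q2}
q=\chi\cdot1_{\{\chi w\text{ is a finite measure}\}} .
\end{equation}
We enumerate all these functions as $q_1,q_2,\dots$

\emph{Step 3: almost surely the $q_n$ have no common zero.} Suppose that $x_0$ is a common zero, and choose $O\ni x_0$. By \eqref{eq:q1}, all products $(u_j-u_j(x_0))(u_l-u_l(x_0))$ annihilate $w$ on $O$. Therefore
\begin{equation}\label{eq:jet}
w(f)=\alpha f(x_0)+b(f)\qquad\text{for }f\in C_c^\infty(O),
\end{equation}
where $\alpha\in\mathbb C$ and $b$ is a complex tangent vector at $x_0$. By \eqref{eq:q2}, $b\neq0$.

It remains to show that, for each $O$ and $r$, the event $A$ that $w|_O$ has the form \eqref{eq:jet} with $x_0\in O$ and $0<|b|\le r$ is null. On $A$, the point $x_0$ and the vector $b$ are measurable functions of $w$, and for regulators supported in $O\times O$ we have
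\[
(w\otimes w)(\hat u_j^2F)=-2\,b(u_j)^2F(x_0,x_0).
\]
By Lemma~\ref{lem:approx}, applied to fine partitions of $O$ and to the law of $x_0$, there is a regularization supported in $O\times O$ with $F_n(x_0,x_0)\to1$ in probability on $A$. The right-hand side then tends to $-2b(u_j)^2$ in $L^2(A)$, while the left-hand side tends weakly to zero by Lemma~\ref{lem:ideal}. Hence $b(u_j)=0$ almost surely on $A$ for all $j$, and $A$ is null.

\emph{Step 4: conclusion.} By compactness, the events that $q_1,\dots,q_n$ have no common zero increase to an event of probability one. On the $n$-th of them,
\[
w=\sum_{j\le n}\frac{\bar q_j}{|q_1|^2+\dots+|q_n|^2}\;q_jw .
\]
Step 1 now shows that $w$ is tame.

By Grothendieck's theorem (Theorem~\ref{thm:std}), each of the bounds in the definition of tameness improves to $\|1_Aw(f)\|_{L^2(\mathbb P)}\le\|f\|_{L^2(m')}$, for a finite measure $m'$. Let $\varepsilon$ run through a null sequence, $a$ through $1,2,3$, and $\xi$ through a countable total subset of $D$. Let $m$ be a finite measure obtained by summing the resulting measures with positive weights. If $f_n\to0$ in $L^2(m)$, then $w(f_n)\to0$ in probability for each of these $a$ and $\xi$. Thus $\pi(\exp f_nX)\xi\to\xi$, which proves the claim.
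\end{proof}

\subsection{Fluxes through Borel regions}\label{sec:borel}
Let $\Gst$ be the group of \emph{step maps}, that is, Borel maps $\Gamma\to G$ with finitely many values. For $g\in G$ and a Borel set $B$, let $g^B$ be the step map equal to $g$ on $B$ and to $1$ elsewhere.

We fix a refining sequence of finite Borel partitions $\cP_n$ of $\Gamma$ whose mesh tends to zero. Their members are called \emph{cells}, and a step map is \emph{adapted} if it is constant on the cells of some $\cP_n$. The cells generate the Borel $\sigma$-algebra. Hence, for any finite measure, every step map is a limit in measure of adapted ones with values in the same finite set. After choosing a point in each cell, we denote by $g^{[n]}$ the adapted map obtained by sampling $g\in\cG$ on $\cP_n$.

\begin{proposition}\label{prop:step}
There is a representation of $\Gst$ on $\cH$, again denoted by $\pi$, such that:
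\begin{enumerate}[label=(\roman*)]
\item $\pi(g_n)\to1$ strongly if the $g_n\in\Gst$ take values in a fixed compact set and tend to $1$ in $m$-measure;
\item $\pi(g^{[n]})\to\pi(g)$ strongly for every $g\in\cG$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X_1,\dots,X_6$ be our basis of $\g$. By Proposition~\ref{prop:cont}, the map $f\mapsto\pi(\exp fX_j)$ extends to a continuous representation $U_j$ of the additive group $L^2(m,\R)$. Let $W$ be a neighborhood of $1$ in $G$ that is a closed cube in the coordinates $g=\prod_j\exp(t_j(g)X_j)$. For Borel maps $g\colon\Gamma\to W$, set
\[
\bar\pi(g)=\prod_jU_j(t_j\circ g).
\]
This is continuous for convergence in $m$-measure, and it equals $\pi(g)$ when $g$ is smooth.

Choose a smaller cube $W_1$ with $W_1W_1\subset W$. Borel maps into a cube are limits in measure of smooth maps into it, so $\bar\pi(gh)=\bar\pi(g)\bar\pi(h)$ for $W_1$-valued Borel maps. Let $W_2\subset W_1$ be a connected symmetric open neighborhood of $1$. For each finite Borel partition $\cP$, the group $G^{\cP}$ is simply connected, so the restriction of $\bar\pi$ to $W_2^{\cP}$ extends uniquely to a representation of $G^\cP$. By uniqueness these extensions are compatible under refinement, and they define $\pi$ on $\Gst$.

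In (i), each $g_n$ is the product of a $W_2$-valued step map that tends to $1$ in measure and of a bounded number of $W_2$-valued step maps supported in $\{g_n\notin W_2\}$. In (ii), we may assume that $g$ is $W_2$-valued, since such maps generate $\cG$ and sampling is a homomorphism. Both claims then follow from the continuity of $\bar\pi$.
\end{proof}

In particular, for all $\xi\in\cH$ and $\varepsilon>0$ there is a neighborhood $W$ of $1$ in $G$ such that
\begin{equation}\label{eq:unif}
\|\pi(g)\xi-\xi\|\le\varepsilon\qquad\text{for all $W$-valued }g\in\Gst .
\end{equation}

The charges $J(c)$ are now defined for all $\g$-valued step functions $c$. For fixed $a$, the operators $L_a(f)$ and $N_a(f)$ are defined for all real $f\in L^2(m)$. They commute strongly, and in their joint spectral representation convergence of $f$ in $L^2(m)$ implies convergence of the corresponding multiplication operators in measure. To handle the three values of $a$ together we need a common domain.

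\begin{lemma}\label{lem:reg}
Let $\cR$ be the space of vectors $\eta$ for which there is a constant $M$ such that, for all $\g$-valued step functions $c$, the vector $\eta$ lies in the domain of $J(c)^2$ and $\|J(c)^2\eta\|\le M\|c\|_\infty^2$. Then $\cR$ is dense and invariant under $\Gst$.
\end{lemma}

The proof is given in Appendix~\ref{app:reg}. Since $|Z_a(f)|^2=L_a(f)^2+N_a(f)^2$, approximation by step functions and Fatou's lemma give
\begin{equation}\label{eq:reg}
\sup\big\{\|Z_a(f)^2\eta\|\ :\ f\text{ real and Borel},\ |f|\le1\big\}<\infty\qquad\text{for }\eta\in\cR .
\end{equation}

\subsection{The constraint on Borel regions}
\begin{lemma}\label{lem:counter}
The counterterms in \eqref{eq:phys} tend to zero. Hence $C[F_n]\xi\to0$ weakly for all regularizations and all $\xi\in D$.
\end{lemma}
\begin{proof}
Fix a unit vector $\xi_0\in D$ and put $s(F)=\langle\xi_0,C[F]\xi_0\rangle$. By \eqref{eq:phys}, $s_n-s(F_n)\to0$. Choose $\eta\in\cR$ with $\langle\eta,\xi_0\rangle\neq0$. The sum $\sum_iZ_a(f_i)^2$ is the average of $Z_a(\sum_i\pm f_i)^2$ over all signs. By \eqref{eq:reg}, the numbers $\langle\eta,C[F]\xi_0\rangle$ are therefore bounded uniformly in $F$. Pairing \eqref{eq:phys} with $\eta$, we find a constant $M$ such that $\limsup|s(F_n)|\le M$ for every regularization.

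For $\varphi\in\Diff$, equation \eqref{eq:phys} applied to the unit vector $\pi(\varphi)^{-1}\xi_0$ gives $s(\varphi_*F_n)-s(F_n)\to0$. Suppose that all the functions in the $F_n$ are supported in a fixed closed disc. For any $r$, there are $\varphi_1,\dots,\varphi_r\in\Diff$ that move this disc to disjoint discs. Then $\sum_j(\varphi_j)_*F_n$ is a regularization, so $r\limsup|s(F_n)|\le M$. Thus $s(F_n)\to0$. A general regularization is, for large $n$, a sum of a fixed number of regularizations of this kind, subordinate to a finite cover of $\Gamma$ by discs.
\end{proof}

For a Borel set $B$, let $S(B)$ be the operator $S$ of the representation $g\mapsto\pi(g^B)$ of $G$. These operators commute for disjoint sets. For a cell $B$ and large $n$, let $\cP_n(B)$ be the set of cells of $\cP_n$ contained in $B$, and define the self-adjoint operator
\[
C_n(B)\coloneqq\sum_{B'\in\cP_n(B)}\Ima\big(\tau^{-2}S(B')\big).
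\]

\begin{proposition}\label{prop:Cn}
Let $B$ be a cell and $\xi\in D$. Then $\xi$ lies in the domain of $C_n(B)$ for large $n$, and $C_n(B)\xi\to0$ weakly.
\end{proposition}
\begin{proof}
Write $C_n=C_n(B)$ and $G_n=G^{\cP_n(B)}$. The G\r{a}rding space of $G_n$ is a core for $C_n$ (Theorem~\ref{thm:std}). Testing against it and using \eqref{eq:reg}, we see that each $\eta\in\cR$ lies in the domain of $C_n$, with
\[
C_n\eta=\sum_{B',a}\Ima\big(\tau^{-2}Z_a(1_{B'})^2\big)\eta .
\]
The space $\cR$ is itself a core. Indeed, its closure in the graph norm is invariant under $\pi(G_n)$, which commutes with $C_n$, and hence under the von Neumann algebra $\pi(G_n)''$. This algebra contains $(C_n+i)^{-1}$, and $(C_n+i)^{-1}\cR$ is dense in the graph norm.

By Lemma~\ref{lem:approx}, there are regulators $F_{n,j}=\sum_{B'}f_{B',j}\otimes f_{B',j}$ such that $f_{B',j}\to1_{B'}$ in $L^2(m)$ as $j\to\infty$, and whose mesh tends to zero with $n$, uniformly in $j$. Let $\eta\in\cR$. The vectors $\Ima(\tau^{-2}Z_a(f_{B',j})^2)\eta$ are bounded by \eqref{eq:reg}, and they converge in measure in the joint spectral representation. They therefore converge weakly, and
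\[
\lim_j\langle\eta,C[F_{n,j}]\xi\rangle=\langle C_n\eta,\xi\rangle .
\]
For large $n$ the vectors $C[F_{n,j}]\xi$ are bounded, by Lemma~\ref{lem:counter} and Remark~\ref{rem:ub}. Since $\cR$ is a core, it follows that $\xi$ lies in the domain of $C_n$ and that $C[F_{n,j}]\xi\to C_n\xi$ weakly.

Finally, given $v\in\cH$, choose $j_n$ with $|\langle v,C_n\xi-C[F_{n,j_n}]\xi\rangle|\le1/n$. The sequence $(F_{n,j_n})$ is a regularization, so $\langle v,C_n\xi\rangle\to0$.
\end{proof}

\section{Punctures and the area spectrum}\label{sec:loc}

We keep the notation of Section~\ref{sec:flux}. For a Borel set $B$, let $P_B$ be the projection onto the vectors fixed by all $K$-valued step maps supported in $B$. The vector $P_B\xi$ lies in the closed convex hull of the orbit of $\xi$ under these maps. Proposition~\ref{prop:step}(i) therefore gives
\begin{equation}\label{eq:small}
P_B\longrightarrow1\quad\text{strongly as}\quad m(B)\to0 .
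\end{equation}

\subsection{Rotations and boosts}
For a cell $B$, set $\Sigma_n(B)=\sum_{B'\in\cP_n(B)}|S(B')|$. We consider the following condition:
\begin{equation}\label{eq:star}
\text{for every cell $B$, the operators $\Sigma_n(B)$ tend to zero in measure on $P_B\cH$.}\tag{$*$}
\end{equation}
The next lemma is the point at which the Holst term is essential.

\begin{lemma}\label{lem:holst}
If $\gamma$ is finite, every physical representation satisfies \eqref{eq:star}.
\end{lemma}
\begin{proof}
Let $p_n$ be the projection onto the vectors fixed by $K^{\cP_n(B)}$. Adapted maps are dense, so $p_n$ decreases to $P_B$. It commutes with $C_n(B)$ and $\Sigma_n(B)$. By Lemma~\ref{lem:sph}, all the $S(B')$ are non-positive on its range, where consequently
\[
C_n(B)=-\Ima(\tau^{-2})\,\Sigma_n(B),\qquad \Ima(\tau^{-2})\neq0 .
\]
Let $\xi\in D$. The vectors $C_n(B)\xi$ tend weakly to zero and $p_n\xi$ converges in norm, so $\langle p_n\xi,C_n(B)\xi\rangle\to0$. Hence $\langle p_n\xi,\Sigma_n(B)p_n\xi\rangle\to0$, and $\Sigma_n(B)$ tends to zero in measure on $P_B\xi$. These vectors are dense in $P_B\cH$.
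\end{proof}

\begin{lemma}\label{lem:boost}
If \eqref{eq:star} holds and $B$ is a cell, then $P_B\cH$ is fixed by all step maps supported in $B$.
\end{lemma}
\begin{proof}
Let $v\in P_B\cH$, let $B_0\subset B$ be a cell and let $g=\exp tY_a$. For large $n$, decompose $\cH$ into irreducible representations $\bigotimes_{B'}\rho_{B'}$ of $G^{\cP_n(B)}$. In each of them the component of $v$ is a multiple of a product of $K$-fixed vectors. We apply Lemma~\ref{lem:sph} together with the inequality $|1-\prod_j\lambda_j|\le\sum_j|1-\lambda_j|$, valid for $|\lambda_j|\le1$. This gives
\[
\|\pi(g^{B_0})v-v\|^2\le\big\langle v,\min\big(4,t^2\Sigma_n(B)\big)v\big\rangle\longrightarrow0 .
\]
Thus $v$ is fixed by $g^{B_0}$ for all $g\in G$. It is then fixed by all adapted maps supported in $B$, and by density by all step maps supported in $B$.
\end{proof}

\subsection{Localization}
\begin{proposition}\label{prop:sectors}
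If \eqref{eq:star} holds, then $\cH$ is a countable direct sum of $\Gst$-invariant subspaces, called sectors, each of which carries:
\begin{enumerate}[label=(\roman*)]
\item commuting representations $\rho_1,\dots,\rho_N$ of $G$ without invariant vectors, where $0\le N<\infty$;
\item a projection-valued measure $\sM$ on a product $B_1\times\dots\times B_N$ of disjoint cells, commuting with the $\rho_j$,
\end{enumerate}
such that, for every adapted map $g$,
\begin{equation}\label{eq:sector}
\pi(g)=\int\rho_1(g(x_1))\cdots\rho_N(g(x_N))\,\de\sM(x_1,\dots,x_N).
\end{equation}
Moreover, $\Ima(\tau^{-2}S)=0$ in each $\rho_j$.
\end{proposition}
\begin{proof}
The step maps supported in a cell $B$ form a normal subgroup of $\Gst$. By Lemma~\ref{lem:boost}, $P_B$ therefore lies in the center of $\pi(\Gst)''$. We diagonalize these countably many projections simultaneously, and call $B$ \emph{occupied} at the points of the joint spectrum where $P_B=0$. Since $P_B=\prod_{B'\in\cP_n(B)}P_{B'}$, a cell is occupied exactly when one of its subcells in $\cP_n$ is. In particular, the number $\nu_n=\sum_{B\in\cP_n}(1-P_B)$ of occupied cells is non-decreasing.

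We claim that $\lim\nu_n$ is finite almost everywhere. Let $\xi$ be a unit vector and $0<\varepsilon<1$, and take $W$ as in \eqref{eq:unif}. Let $\alpha$ be a continuous probability density on $K$, supported in $W$ and positive at $1$. Its norm in each non-trivial irreducible representation of $K$ is less than one, and these norms tend to zero. They are thus bounded by some $q<1$. The averages $A_B=\int_K\alpha(k)\pi(k^B)\,\de k$ then satisfy $A_B^*A_B\le P_B+q^2(1-P_B)$. Hence
\[
(1-\varepsilon)^2\le\Big\|\prod_{B\in\cP_n}A_B\,\xi\Big\|^2\le\langle\xi,q^{2\nu_n}\xi\rangle\qquad\text{for all }n .
\]
The event $\lim\nu_n=\infty$ has probability at most $2\varepsilon$ in the state $\xi$, and the claim follows.

The occupied cells thus form finitely many branches, a branch being a decreasing sequence of cells, one from each $\cP_n$. Let $\mathcal T$ be the compact space of all branches, and let $\iota\colon\Gamma\to\mathcal T$ send a point to the sequence of cells containing it. This is a Borel injection. The complement of its image is null for $\iota_*m$, so it can be covered by countably many cells, regarded as open subsets of $\mathcal T$, whose union has arbitrarily small $m$-measure. By \eqref{eq:small}, the probability that one of these cells is occupied is then arbitrarily small. Almost everywhere, the occupied branches are therefore those of finitely many distinct points $x_1,\dots,x_N$ of $\Gamma$.

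A sector is obtained by fixing $N$, the first partition that separates these points, and the cells $B_j\ni x_j$ of that partition. On it, we let $\sM$ be the spectral measure of $(x_1,\dots,x_N)$ and set $\rho_j(g)=\pi(g^{B_j})$. Unoccupied cells act trivially by Lemma~\ref{lem:boost}, which gives \eqref{eq:sector}. By this formula, a vector fixed by $\rho_j$ is in the range of $P_{B_j}$, and hence is zero.

By \eqref{eq:sector} again, the restriction of $C_n(B_j)$ to the sector is independent of $n$ for large $n$, and equals the operator $\Ima(\tau^{-2}S)$ of $\rho_j$. By Proposition~\ref{prop:Cn} it vanishes on the projection of $D$ to the sector, which is dense.
\end{proof}

\begin{definition}
A representation of $\cG$ is \emph{of puncture type} if it has the form
\begin{equation}\label{eq:punct}
\cH=\int^\oplus V_\bx\otimes\cH_\bx\,\de\mu(\bx),\qquad \pi(g)=\int^\oplus\pi_\bx(g)\otimes1\,\de\mu(\bx),
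\end{equation}
where $\mu$ is a finite measure on the configurations whose labels lie in a fixed countable set. We denote by $\sM$ the corresponding projection-valued measure on configurations.
\end{definition}

\begin{theorem}\label{thm:loc}
If $\gamma$ is finite, the restriction to $\cG$ of every physical representation is of puncture type.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:holst}, Proposition~\ref{prop:sectors} applies. There are countably many simple representations, so each $\rho_j$ is a direct sum of them. Each sector is then a direct sum of isotypic components $V_1\otimes\dots\otimes V_N\otimes\cH'$ for $G^N$, and $\sM$ acts on $\cH'$ by Schur's lemma. Diagonalizing $\sM$, we obtain \eqref{eq:punct} for adapted maps. For $g\in\cG$ it follows from Proposition~\ref{prop:step}(ii) and dominated convergence.
\end{proof}

\begin{remark}
The diffeomorphisms have been used only in Lemma~\ref{lem:counter}. Theorem~\ref{thm:loc}, and Theorem~\ref{thm:area} below, therefore hold also for representations of $\cG$ alone that satisfy \eqref{eq:phys} with $s_n=0$.
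\end{remark}

\subsection{The area operator}
Following \eqref{eq:classical}, we define the Riemann sums for the area of a Borel set $B$ by
\[
\Ar_n(B)\coloneqq|\tau|^{-1}\sum_{B'\in\cP_n}|S(B'\cap B)|^{1/2}.
\]

\begin{theorem}\label{thm:area}
Let $\gamma$ be finite. In every physical representation and for every Borel set $B$, the operators $\Ar_n(B)$ converge in the strong resolvent sense to the operator of multiplication by
\[
\Ar(B)=\sum_{x\in\bx\cap B}|\gamma k_xp_x|^{1/2},\qquad\text{where }\rho_x=(k_x,p_x).
\]
The limit does not depend on the partitions and commutes with $\cG$. Its spectrum is contained in the set of finite sums of the numbers
\begin{equation}\label{eq:spec}
a_{k,\pm}=\Big|\frac k2\Big((\gamma^2-1)k\pm\sqrt{(\gamma^2+1)^2k^2-4\gamma^2}\Big)\Big|^{1/2},\qquad k\in\tfrac12\mathbb Z,\quad k\ge\frac{2|\gamma|}{\gamma^2+1}.
\end{equation}
This set has only finitely many points in each bounded interval.
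\end{theorem}
\begin{proof}
Formula \eqref{eq:punct} holds for all step maps. Indeed, it holds for adapted ones, and we can approximate in measure with respect to the sum of $m$ and of the finite measure $B\mapsto\int|\bx\cap B|\,(1+|\bx|)^{-1}\de\mu$. By \eqref{eq:labels}, $\Ar_n(B)$ therefore equals $\Ar(B)$ on the subspace of configurations whose punctures are separated by $\cP_n$. These subspaces reduce both operators and increase to $\cH$, which proves the convergence.

Solving \eqref{eq:labels} for $p$ gives \eqref{eq:spec}. As $k\to\infty$ we have $a_{k,+}=|\gamma|k+O(1/k)$ and $a_{k,-}=k+O(1/k)$. Hence only finitely many of these numbers lie below a given bound, and the non-zero ones have a positive minimum. The last claim follows.
\end{proof}

\begin{remark}
The value of $\det g^\Gamma$ at a puncture is $\gamma kp$. For $k>1$, the sign $+$ in \eqref{eq:spec} thus describes space-like punctures and the sign $-$ time-like ones. The label $(1,0)$ is simple for all $\gamma$ and carries no area.
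\end{remark}

\section{The classification of physical representations}\label{sec:class}

\subsection{The action of diffeomorphisms}
\begin{lemma}\label{lem:unique}
Every intertwiner between two representations of $\cG$ of puncture type also intertwines their measures $\sM$.
\end{lemma}
\begin{proof}
A vector is fixed by the gauge transformations supported in an open set $O$ exactly when it is concentrated on the configurations without punctures in $O$. The projections of these events are therefore intertwined. The events are closed under intersection and generate the Borel $\sigma$-algebra of finite subsets of $\Gamma$, so the positions of the punctures are preserved.

Now take discs $O_1,\dots,O_N$ with disjoint closures, and consider the subspace on which $\bx$ consists of one point in each disc. The gauge transformations that are constant on each $O_j$ act there through a representation of $G^N$. Its isotypic projections determine the labels, which are therefore preserved as well.
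\end{proof}

Mackey's imprimitivity theorem does not apply to $\cA$, which is not locally compact. For smooth representations it can be replaced by the following lemma. Its proof, given in Appendix~\ref{app:impr}, adapts an argument of Poulsen and \O rsted \cite{Ors79}.

\begin{lemma}\label{lem:impr}
Let $\pi$ be a smooth representation of $\cA$, and let $\sM$ be a projection-valued measure on $\mathcal O_\bx$ that commutes with $\cG$ and is covariant under $\Diff$. Then $(\pi,\sM)$ is induced from a smooth representation $\pi_0$ of $\cA_\bx$. The intertwiners between two such pairs are exactly the operators induced from intertwiners of the representations $\pi_0$.
\end{lemma}

\begin{theorem}\label{thm:class}
Let $\gamma$ be finite. A representation of $\cA$ is physical if and only if it is equivalent to a direct sum
\[
\bigoplus_{\bx}U_{\bx,\sigma_\bx},
\]
where $\bx$ runs through representatives of the countably many orbits of configurations with labels satisfying \eqref{eq:labels}, and each $\sigma_\bx$ is a smooth, possibly zero, representation of $\Diff_\bx$. Summands belonging to different orbits are disjoint, and
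\begin{equation}\label{eq:hom}
\Hom_\cA(U_{\bx,\sigma},U_{\bx,\sigma'})\simeq\Hom_{\Diff_\bx}(\sigma,\sigma').
\end{equation}
In particular, the $\sigma_\bx$ are unique up to equivalence, and the irreducible physical representations are exactly the $U_{\bx,\sigma}$ with $\sigma$ irreducible.
\end{theorem}
\begin{proof}
Such direct sums are physical by Proposition~\ref{prop:exist}. Conversely, let $\pi$ be physical. By Theorem~\ref{thm:loc}, its restriction to $\cG$ is of puncture type. For $\varphi\in\Diff$, the operator $\pi(\varphi)$ intertwines this restriction with $g\mapsto\pi(g\circ\varphi^{-1})$. Lemma~\ref{lem:unique} then gives
\[
\pi(\varphi)\sM(A)\pi(\varphi)^{-1}=\sM(\varphi A).
\]
Thus $\pi$ splits into a direct sum over the orbits, and we may assume that $\sM$ is concentrated on one orbit $\mathcal O_\bx$.

By Lemma~\ref{lem:impr}, $\pi$ is induced from a smooth representation $\pi_0$ of $\cA_\bx$. On the fiber over $\varphi\bx$, an element $g\in\cG$ acts by $\pi_0(g\circ\varphi)$. We compare this with \eqref{eq:punct} on a countable dense subgroup of $\cG$. By uniqueness of the disintegration, the fiber is a multiple of $\pi_{\varphi\bx}$ for at least one $\varphi$. Hence $\pi_0|_\cG$ is a multiple of $\pi_\bx$. Since $\pi_\bx$ is irreducible and extends to $\cA_\bx$, Schur's lemma gives $\pi_0=\pi_\bx\otimes\sigma$ for a representation $\sigma$ of $\Diff_\bx$. The action of $\Diff_\bx$ on $V_\bx$ is locally constant, so $\sigma$ is smooth.

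By Lemma~\ref{lem:unique}, intertwiners between the induced representations preserve $\sM$. This proves the disjointness. Lemma~\ref{lem:impr} and Schur's lemma then give \eqref{eq:hom}.
\end{proof}

\subsection{PC gravity without the Holst term}
Let now $\gamma=\infty$, so that $\tau=1$. All of Section~\ref{sec:flux} remains valid. In particular the operators $S(B)$ exist, and we can use them to describe the geometry of the corner.

\begin{definition}
A physical representation is \emph{time-like} if, for each cell $B$, the positive part of
\[
Q_n(B)\coloneqq-\sum_{B'\in\cP_n(B)}\Rea S(B'),
\]
which regularizes $\det g^\Gamma$, tends to zero in measure. It has \emph{finite diffuse area} if $\Ar_n(\Gamma)$ is bounded in measure and $\max_{B\in\cP_n}|S(B)|$ tends to zero in measure.
\end{definition}

\begin{theorem}\label{thm:PC}
Let $\gamma=\infty$.
\begin{enumerate}[label=(\roman*)]
\item For every configuration $\bx$ and every irreducible smooth $\sigma$, the representation $U_{\bx,\sigma}$ is physical and irreducible. Every positive number is the area of such a representation with a single space-like puncture.
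\item The time-like physical representations are exactly the direct sums of the $U_{\bx,\sigma}$ with labels $(k,0)$, $k\ge1$. Their area operators are $\Ar(B)=\sum_{x\in\bx\cap B}\sqrt{k_x^2-1}$ and have discrete spectrum.
\item If a physical representation has finite diffuse area, then its area is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:exist}, the proof of \eqref{eq:hom} and the computation of the limit in Theorem~\ref{thm:area} do not depend on $\gamma$. A puncture with label $\rho$ contributes $|z(\rho)|^{1/2}$ to the area. For the labels $(0,p)$ and $(0,is)$, the number $-z$ equals $1+p^2$ and $1-s^2$ respectively. This proves (i).

By Lemma~\ref{lem:sph}, $Q_n(B)=\Sigma_n(B)$ on the vectors fixed by $K^{\cP_n(B)}$. A time-like representation therefore satisfies \eqref{eq:star}, and Proposition~\ref{prop:sectors} applies. On each sector, $Q_n(B_j)$ is for large $n$ the operator $-\Rea S$ of $\rho_j$. Hence $S$ is real and non-negative in $\rho_j$, which leaves only the countably many labels $(k,0)$ with $k\ge1$. The proofs of Theorems~\ref{thm:loc}, \ref{thm:area} and~\ref{thm:class} now apply unchanged. Conversely, with these labels $Q_n(B)\le0$ on the configurations separated by $\cP_n$, so the representation is time-like. This proves (ii).

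In (iii), we have $\Sigma_n(B)\le\Ar_n(\Gamma)\max_{B'\in\cP_n}|S(B')|^{1/2}$, so \eqref{eq:star} holds. On each sector of Proposition~\ref{prop:sectors}, the operator $\max_{B'}|S(B')|$ is independent of $n$ for large $n$, and must therefore vanish. Hence $\Ar_n(\Gamma)$ vanishes there for large $n$.
\end{proof}

\section{Conclusion and Outlook}

We have shown that the simplicity constraint, imposed on the continuum corner algebra as an operator identity independent of the regulator, has non-trivial solutions. With the Holst term, all of them are carried by finitely many punctures, and the area is quantized. The proof uses the constraint in two ways. Its commutators with the charges rule out any dependence on derivatives of the gauge parameters. Its value on rotation-invariant states has a definite sign, which rules out continuous distributions of charge. The second mechanism is absent for space-like corners when $\gamma=\infty$, and in that case the quantization of area fails.

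Two questions remain. The first concerns the transversal deformations of \cite{CFT26}, whose brackets involve the coframe and not only its square. Classically they change the area continuously, which suggests that for finite $\gamma$ they can only be represented by finite steps that change labels or create punctures. The second concerns the gluing of state spaces over the corner algebra proposed in \cite{CCFL26}. By Theorem~\ref{thm:class}, this can now be studied orbit by orbit, in terms of the Lorentz group at finitely many points and of the groups $\Diff_\bx$.

\appendix

\section{Useful results}

\begin{theorem}\label{thm:std}
The following classical results are used in the text.
\begin{enumerate}[label=(\roman*)]
\item \emph{(Bochner--Minlos, \cite[Chapter IV]{GV64})} A continuous positive-definite function on a real nuclear Fr\'echet space, equal to one at the origin, is the Fourier transform of a probability measure on the dual space.
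\item \emph{(Grothendieck, \cite[Section 5]{Pis12})} If $T$ is a bounded linear map from $C(\Gamma)$ to a Hilbert space, there is a finite Borel measure $m$ on $\Gamma$ such that $\|Tf\|\le\|f\|_{L^2(m)}$ for all $f$.
\item \emph{(Monodromy, \cite[Chapter II]{Che46})} Let $W$ be a connected open neighborhood of the identity in a simply connected Lie group. A map $\phi$ from $W$ to a group, such that $\phi(gh)=\phi(g)\phi(h)$ whenever $g,h,gh\in W$, extends uniquely to a homomorphism.
\item \emph{(Segal, \cite{Seg52})} In a representation of a connected finite-dimensional Lie group, every symmetric central element of the enveloping algebra is essentially self-adjoint on the G\r{a}rding space.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:approx}
Let $m$ be a finite Borel measure on $\Gamma$, and let $B_1,\dots,B_r$ be disjoint Borel sets of diameter less than $\delta$, contained in an open set $O$. There are regulators $\sum_if_{i,j}\otimes f_{i,j}$ of mesh at most $\delta$, supported in $O\times O$, such that $f_{i,j}\to1_{B_i}$ in $L^2(m)$ as $j\to\infty$.
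\end{lemma}
\begin{proof}
By regularity of $m$, each $B_i$ contains a compact set of almost the same measure. These compact sets have disjoint open neighborhoods in $O$, of diameter at most $\delta$ and again of almost the same measure. We take smooth cutoff functions equal to one on the compact sets and supported in the neighborhoods.
\end{proof}

\section{Long computations}

\subsection{Proof of Equation \eqref{eq:double}}\label{app:comm}
By cyclic symmetry we may take $b=3$. The local form of \eqref{eq:ZZ} gives
\[
[Z_3(u),Z_1(f)]=2iZ_2(uf),\qquad [Z_3(u),Z_2(f)]=-2iZ_1(uf),\qquad [Z_3(u),Z_3(f)]=0 .
\]
For $F=f\otimes h$ we therefore have
\begin{align*}
[Z_3(u),S[F]]&=2i\big(Z_2(uf)Z_1(h)+Z_1(f)Z_2(uh)-Z_1(uf)Z_2(h)-Z_2(f)Z_1(uh)\big)\\
&=2i\,(Z_2Z_1-Z_1Z_2)[\hat uF],
\end{align*}
and
\begin{align*}
[Z_3(v),(Z_2Z_1-Z_1Z_2)[F]]&=2i\big(-Z_1(vf)Z_1(h)+Z_2(f)Z_2(vh)\\
&\qquad\quad-Z_2(vf)Z_2(h)+Z_1(f)Z_1(vh)\big)\\
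&=-2i\,(Z_1Z_1+Z_2Z_2)[\hat vF].
\end{align*}
Both identities extend to all $F$ by linearity. Applying the second one to $\hat uF$ gives \eqref{eq:double}.\qed

\subsection{Proof of Lemma \ref{lem:reg}}\label{app:reg}
The invariance follows from $\pi(g)^{-1}J(c)\pi(g)=J(\mathrm{Ad}_{g^{-1}}c)$. For the density, we smooth a vector independently in every member of a partition, and show that the resulting estimate does not depend on the partition.

Fix a unit vector $\xi$ and $\varepsilon>0$, and take $W$ as in \eqref{eq:unif}. Let $\alpha=\beta^4$ be a probability density on $G$, with $\beta\ge0$ smooth and compactly supported in $W$. Below, $M$ denotes constants that depend only on $\alpha$.

Let $\rho$ be any representation of $G$ and put $A=\rho(\alpha)$. If $u$ is a product of one or two of the generators $L_a,N_a$, then $uA=\rho(\alpha_u)$, where $\alpha_u$ is a multiple of a right-invariant derivative of $\alpha$ of order one or two. Thus $\int\alpha_u=0$ and $|\alpha_u|^2\le M\alpha$. As in the proof of the Cram\'er--Rao inequality, the Cauchy--Schwarz inequality gives
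\[
\|uAv\|^2=\Big\|\int\alpha_u(g)\big(\rho(g)v-Av\big)\de g\Big\|^2\le M\int\alpha(g)\|\rho(g)v-Av\|^2\de g=M\langle v,(1-A^*A)v\rangle .
\]
A product of two, three or four generators has the form $u^*u'$, with $u$ and $u'$ as above. A single generator is a linear combination of products of two, because $\g=[\g,\g]$. Hence, for every product $u$ of one to four generators, the real part and the imaginary part $H$ of the bounded operator $A^*uA$ both satisfy
\begin{equation}\label{eq:onesite}
\pm H\le M(1-A^*A).
\end{equation}
Inequalities of this kind can be multiplied. If $\pm H_j\le H_j'$ for $j=1,2$, and the operators with index $1$ commute with those with index $2$, then
\[
H_1'H_2'\mp H_1H_2=\tfrac12\big((H_1'-H_1)(H_2'\pm H_2)+(H_1'+H_1)(H_2'\mp H_2)\big)\ge0 .
\]

For a finite Borel partition $\cP$, set $A_B=\int\alpha(g)\pi(g^B)\,\de g$ and $\eta_\cP=\prod_{B\in\cP}A_B\,\xi$. By \eqref{eq:unif}, $\|\eta_\cP-\xi\|\le\varepsilon$. Let $c$ be constant on the members of $\cP$. We expand $\|J(c)^2\eta_\cP\|^2=\langle\eta_\cP,J(c)^4\eta_\cP\rangle$ into products of generators, and group the terms according to the set $I\subset\cP$ of members that occur in them. For each $I$ there is a bounded number of terms. Each has a coefficient at most $M\|c\|_\infty^4$ and is of the form
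\[
\Big\langle\xi,\prod_{B\in I}A_B^*u_BA_B\prod_{B\notin I}A_B^*A_B\,\xi\Big\rangle ,
\]
where $u_B$ is a product of one to four generators. By \eqref{eq:onesite},
\[
\|J(c)^2\eta_\cP\|^2\le M\|c\|_\infty^4\sum_{I\subset\cP}\Big\langle\xi,\prod_{B\in I}(1-A_B^*A_B)\prod_{B\notin I}A_B^*A_B\,\xi\Big\rangle=M\|c\|_\infty^4 .
\]
Let $\eta$ be a weak cluster point of the net $(\eta_\cP)$, directed by refinement. Then $\|\eta-\xi\|\le\varepsilon$. Each $J(c)^2$ is self-adjoint, so the last bound passes to $\eta$. Thus $\eta\in\cR$.\qed

\subsection{Proof of Lemma \ref{lem:impr}}\label{app:impr}
For smooth vectors $\xi,\eta$, consider the measure $\mu_{\xi,\eta}=\langle\xi,\sM(\cdot)\eta\rangle$ on $\mathcal O_\bx$. Covariance says that $h_*\mu_{\xi,\eta}=\mu_{\pi(h)\xi,\pi(h)\eta}$ for $h\in\cA$. Near each configuration, the coordinate vector fields of $\mathcal O_\bx$ are induced by vector fields on $\Gamma$. Differentiating along their flows, we see that all derivatives of $\mu_{\xi,\eta}$ are locally measures. By the Sobolev embedding theorem, $\mu_{\xi,\eta}$ is a smooth density, locally bounded by a finite sum of products $\|u\xi\|\,\|u'\eta\|$ with $u,u'$ in the enveloping algebra.

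Let $\beta(\xi,\eta)$ be the value of this density at $\bx$, with respect to a fixed volume element. It is a positive semidefinite form on the smooth vectors. Let $\cH_0$ be the associated Hilbert space, which is separable by the bound above. For $h\in\cA_\bx$, the formula
\[
\pi_0(h)[\xi]=|\det T_\bx h|^{1/2}\,[\pi(h)\xi]
\]
defines a unitary representation on $\cH_0$. The maps $h\mapsto u\pi(h)\xi$ are smooth, so the same bound shows that each $[\xi]$ is a smooth vector for $\pi_0$.

The equivariant function $h\mapsto[\pi(h)^{-1}\xi]$ on $\cA$ defines a half-density $\Phi\xi$ with values in the bundle associated with $\pi_0$. The pointwise inner product of $\Phi\xi$ and $\Phi\eta$ is $\mu_{\xi,\eta}$. Hence $\Phi$ extends to an isometry that intertwines $\pi$ with the induced representation, and $\sM$ with the multiplication operators. The sections $\Phi\xi$ have dense values in every fiber, and by the local bound countably many of them suffice. Therefore $\Phi$ is onto.

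Finally, an intertwiner $T$ between two pairs maps smooth vectors to smooth vectors, and satisfies $\mu_{T\xi,T\xi}\le\|T\|^2\mu_{\xi,\xi}$. It therefore defines a bounded intertwiner $[\xi]\mapsto[T\xi]$ of the representations $\pi_0$, from which it is induced. For a pair induced from a smooth representation, the smooth vectors are continuous sections, again by the Sobolev theorem, and their values at $\bx$ are dense in the fiber. The construction thus returns the inducing representation, which completes the proof.\qed

\end{document}
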